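\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbf{Z}}

\title{Short proofs of two bounds on Ramsey numbers\\ of Boolean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gr\'osz, Methuku and Tompkins proved that the poset Ramsey number $R(\Q_2,\Q_n)$ is at most $n+(2+o(1))n/\log_2 n$. Their proof, like the shorter one by Axenovich and Winter, builds a red copy of $\Q_n$ by recursion. We give a three-paragraph proof in which the red copy is given by a formula and no induction is needed. It yields the constant $\log_2 3=1.58\ldots$ in place of~$2$.

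\medskip\noindent
Gr\'osz, Methuku and Tompkins also proved that the weak poset Ramsey number $R_w(\Q_m,\Q_n)$ exceeds $m+n$ for $m\ge2$ and $n\ge68$. Using a different coloring, we prove this in one page for $m\ge2$ and $n\ge5$.
\end{abstract}

\section{Introduction}

\textbf{Background and definitions.}
Ramsey theory looks for the monochromatic structures that no coloring of a large host can avoid. Here the host is the \emph{Boolean lattice} $\Q_N$, which consists of the subsets of $[N]=\{1,\ldots,N\}$ ordered by inclusion. A \emph{chain} is a family of pairwise comparable sets, and a \emph{layer} consists of all sets of one size. The image of an injection $\varphi:\Q_n\to\Q_N$ is a \emph{weak copy} of $\Q_n$ if $A\subseteq B$ implies $\varphi(A)\subseteq\varphi(B)$. It is an \emph{induced copy} if the converse implication holds as well.

We write $R(\Q_m,\Q_n)$ for the least $N$ such that, however the sets in $\Q_N$ are colored blue and red, some induced copy of $\Q_m$ is entirely blue or some induced copy of $\Q_n$ is entirely red. Allowing weak copies gives $R_w(\Q_m,\Q_n)$.

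\textbf{Induced poset Ramsey numbers.}
The bound $R(\Q_2,\Q_n)\le2n+2$ of Axenovich and Walzer~\cite{AWa} was lowered to $\frac53n+2$ by Lu and Thompson~\cite{LT}. The main theorem of Gr\'osz, Methuku and Tompkins~\cite{GMT} is that $R(\Q_2,\Q_n)\le n+cn/\log_2n$ whenever $c>2$ and $n$ is large enough. Axenovich and Winter~\cite{AWi} showed that the second term has the right order of magnitude. We prove the theorem of~\cite{GMT} in a slightly stronger form.

\begin{thm}\label{thm:upper}
If $n$ and $k$ are positive integers with $k!>3^n$, then $R(\Q_2,\Q_n)\le n+k$. Consequently, if $c>\log_2 3$ and $n$ is sufficiently large in terms of $c$, then
\[
R(\Q_2,\Q_n)\le n+c\frac{n}{\log_2n}.
\]
\end{thm}

Most of the work in the earlier proofs goes into what is now called the Chain Lemma. Given an ordering of $k$ ground elements, it provides either a red $\Q_n$ or a blue chain that acquires these elements one at a time in that order. In~\cite{GMT}, three functions are defined by simultaneous recursion, and five properties are proved by induction. The simplest proof we know of is that of Axenovich and Winter~\cite[Lemma~8]{AWi}; see also \cite{W,Wthesis}. It assigns labels recursively, maintains three invariants, and joins blue chains together in several cases.

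The new step here is the direct definition~\eqref{eq:h}, which removes the recursion, the invariants and the cases. It describes the same embedding that the recursion produces, but each required property now follows in one line. The definition is modeled on the height function in the proof of Mirsky's theorem~\cite{M}. The idea of comparing the number of orderings with the number of possible ends of a blue chain is from~\cite{GMT}. We use it to fix one ordering in advance, much as Winter~\cite{W} does for antichains. The better constant comes only from noting that the two ends are nested.

\textbf{Weak poset Ramsey numbers.}
Coloring whole layers shows that $R_w(\Q_m,\Q_n)\ge m+n$. For $m=n\ge13$, Cox and Stolee~\cite{CS} gained one more by splitting a layer at random. Bohman and Peng~\cite{BP} found an explicit coloring for the induced diagonal problem. The second theorem of~\cite{GMT} is the following statement for $n\ge68$.

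\begin{thm}\label{thm:lower}
If $m\ge2$ and $n\ge5$, then $R_w(\Q_m,\Q_n)\ge m+n+1$.
\end{thm}

Like~\cite{CS,GMT}, we split a single layer between the two colors. Like~\cite{GMT}, we split it by sums of elements, a device familiar from the codes of Graham and Sloane~\cite{GS}. What changes is the arrangement of the layers: the three lowest layers containing red sets are consecutive, and the third is the split one. This forces the shape of the bottom of any red $\Q_n$. As a result, we need neither the structural analysis of weak copies in~\cite{GMT} nor its use of Olson's subset sum theorem and Bertrand's postulate.

Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Neither proof relies on a result from the papers cited above.

\section{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $k!>3^n$ and $Y=[n+k]\setminus[n]$, and color $\Q_{n+k}$ with no blue induced copy of $\Q_2$. The blue sets lying between two given blue sets then form a chain, since two incomparable ones would complete such a copy. So whenever $S\subseteq T\subseteq[n]$ and both $S$ and $T\cup Y$ are blue, the family
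\[
\C_{S,T}=\{B\cap Y: B\text{ is blue and }S\subseteq B\subseteq T\cup Y\}
\]
is a chain. There are at most $3^n$ such pairs $(S,T)$, while there are $k!$ maximal chains of subsets of $Y$. Fix a maximal chain $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_k=Y$ different from every $\C_{S,T}$.

For $A\subseteq[n]$, let $h(A)$ be the largest $j\in\{0,\ldots,k+1\}$ for which there are sets
\begin{equation}\label{eq:h}
A_0\subseteq\dots\subseteq A_{j-1}\subseteq A
\qquad\text{with $A_i\cup Y_i$ blue for all $0\le i<j$}
\end{equation}
(for $j=0$ nothing is required). The value $j=k+1$ is impossible, as the chain $\C_{A_0,A_k}$ would contain, and hence equal, the maximal chain we fixed. We may therefore define
\[
\varphi(A)=A\cup Y_{h(A)}.
\]

The set $\varphi(A)$ is red, since otherwise we could lengthen a longest sequence in~\eqref{eq:h} by appending $A$. If $A\subseteq A'$, then any sequence for $A$ also serves for $A'$, so $h(A)\le h(A')$ and $\varphi(A)\subseteq\varphi(A')$. Conversely, $\varphi(A)\subseteq\varphi(A')$ gives $A\subseteq A'$ on intersecting with $[n]$. Thus the image of $\varphi$ is a red induced copy of $\Q_n$, and $R(\Q_2,\Q_n)\le n+k$. Finally, for $c>\log_23$ and $k=\lfloor cn/\log_2n\rfloor$ we have
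\[
\log_2k!\ge k\log_2(k/e)=(c+o(1))n,
\]
so $k!>3^n$ once $n$ is large.\qed

\begin{remark*}
It is noted in~\cite{GMT} that $c=6.14$ works for all $n\ge2$. Theorem~\ref{thm:upper} allows $c=5$. Indeed, $k=\lfloor5n/\log_2n\rfloor$ satisfies $k\ge4n/\log_2n\ge n^{4/5}$, and so
$\log_2k!\ge\frac k2\log_2k\ge1.6n>n\log_23$.
\end{remark*}

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Throughout this section $m\ge2$, $n\ge5$ and $N=m+n$. We identify the ground set of $\Q_N$ with the cyclic group $\Z_N$, and write $\sum S$ for the sum of the elements of $S\subseteq\Z_N$. We need one fact about sums of two elements.

\begin{lem}\label{lem:sum}
Let $X\subseteq\Z_N$ have $n$ elements, and let $I\subseteq\Z_N$ consist of $m-1$ consecutive residues. Then $x+y\in I$ for some distinct $x,y\in X$.
\end{lem}

\begin{proof}
The set $I-X=\{a-x:a\in I,\ x\in X\}$ arises from a translate of $-X$ by applying the operation $W\mapsto W\cup(W+1)$ a total of $m-2$ times. This operation enlarges every nonempty proper subset of $\Z_N$, so $|I-X|\ge n+m-2=N-2$. Hence at least $n-2\ge3$ elements $x\in X$ lie in $I-X$, that is, satisfy $x+y\in I$ for some $y\in X$. We are done unless $y=x$ each time.

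So suppose that $2x_1,2x_2,2x_3\in I$ for distinct $x_1,x_2,x_3\in X$. Represent the $x_i$ by integers and $I$ by an interval $J$ of integers, and write $2x_i=a_i+q_iN$ with $a_i\in J$ and $q_i\in\Z$. Two of the $q_i$ have the same parity, say $q_1$ and $q_2$. Then
\[
x_1+x_2-\frac{q_1+q_2}{2}\,N=\frac{a_1+a_2}{2}
\]
is an integer between $a_1$ and $a_2$, so it belongs to $J$. Thus $x_1+x_2\in I$ in $\Z_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D=\{1,\ldots,m-1\}\subseteq\Z_N$. Color a set $S\subseteq\Z_N$ blue if
\[
|S|\le m-2,\qquad\text{or}\qquad |S|=m+1\text{ and }\textstyle\sum S\in D,\qquad\text{or}\qquad |S|=m+2,
\]
and red otherwise. There are $m+1$ possible sizes for a blue set and $n+1$ for a red set:
\[
\text{blue: }0,\ldots,m-2,\ m+1,\ m+2;\qquad
\text{red: }m-1,\ m,\ m+1,\ m+3,\ldots,m+n.
\]
Every member of $\Q_d$ lies on a chain of $d+1$ sets. So in a blue weak copy of $\Q_m$ or a red weak copy of $\Q_n$, the image of an $i$-element set has the $(i+1)$st size on the corresponding list.

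A blue weak copy of $\Q_m$ would therefore include a set $T$ of size $m+2$ and $m$ blue sets of the form $T\setminus\{t\}$ with $t\in T$. Their sums would be $m$ distinct elements of $D$, whereas $|D|=m-1$.

Now suppose that $\varphi$ gives a red weak copy of $\Q_n$. Then $S=\varphi(\emptyset)$ has size $m-1$, and $\varphi(\{i\})=S\cup\{x_i\}$ for distinct $x_1,\ldots,x_n\notin S$. For $i\ne j$, the set $\varphi(\{i,j\})$ has size $m+1$ and contains $S\cup\{x_i,x_j\}$, so
\[
\varphi(\{i,j\})=S\cup\{x_i,x_j\}.
\]
By Lemma~\ref{lem:sum} with $X=\{x_1,\ldots,x_n\}$ and $I=D-\sum S$, one of these sets is blue, a contradiction. The coloring thus contains neither copy, and $R_w(\Q_m,\Q_n)>N$.
\end{proof}

\end{document}
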